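\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\by}{\bar y_0}
\newcommand{\bt}{\bar t_0}

\begin{document}

\title{The action and subharmonic orbits in a piecewise smooth system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small $T$-periodic Hamiltonian perturbations of a planar system whose
Hamiltonian is continuous, and smooth on each side of the line $x=0$. Granados,
Hogan and Seara proved that an unperturbed orbit of period $nT/m$ gives rise to
an $nT$-periodic orbit with $2m$ impacts if the subharmonic Melnikov function
has a simple zero.\\
We give a short proof that does not use this function: choose the initial
velocity so that $2m$ impacts take time $nT$, and then choose the initial time
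that maximizes the action. In particular, the simple zero is not needed for
existence.\\
When there is a simple zero, one exact energy balance locates the orbit. The
same identity covers the case in which energy is lost at the impacts.
\end{abstract}

\section{Introduction}
A resonant periodic orbit of a smooth planar Hamiltonian system survives a small
periodic forcing if its subharmonic Melnikov function has a simple
zero~\cite{GH83}. Granados, Hogan and Seara~\cite{GHS12} carried this criterion
over to a class of piecewise smooth systems that includes the rocking block.
Their main result, \cite[Theorem~1]{GHS12}, deals with conservative impacts, and
\cite[Theorem~2]{GHS12} extends it to a coefficient of restitution $r<1$. Our
aim is to give a simpler proof.

The argument in~\cite{GHS12} starts from the smoothness of the impact map. One
lemma computes the change of energy along a sequence of impacts, and a second
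expands it in the size $\e$ of the perturbation and in $r-1$. The two
periodicity equations, which are degenerate at $\e=0$, are then rescaled and
solved with the implicit function theorem in the plane. This is done once for
$r=1$ and again for $r<1$. Later Melnikov analyses of related discontinuous
systems~\cite{NS23,CN24} also proceed by expanding a displacement function.

We start from the same impact map, but first solve the equation for the time of
flight, which is monotone in the initial velocity. This leaves a family of
trajectories labelled by their initial time. The derivative of their action is
the initial energy minus the final one, so the trajectory of largest action is
periodic (Theorem~\ref{thm:existence}). No Melnikov function, expansion or
Jacobian is computed, and the hypothesis on the simple zero disappears. To
recover the position and local uniqueness of the orbits, we write the energy
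balance along the same family. This gives one exact scalar equation, valid for
both $r=1$ and $r<1$ (Theorem~\ref{thm:location}).

The ideas that we combine are classical. Solving the angular equation first and
then taking a critical point of a generating function goes back to Poincar\'e
and Birkhoff; see~\cite[Appendix~9]{Arn89}. Our formula for the derivative of
the action is a form of the Poincar\'e--Cartan invariant~\cite[\S44]{Arn89}. It
expresses that the impact map is exact symplectic in time and energy, a fact
proved and used for KAM theory in~\cite{SSV24}. For systems without a switching
manifold, subharmonics were obtained without Melnikov functions in~\cite{FSZ12}
from the Poincar\'e--Birkhoff theorem. That theorem has also been applied to
discontinuous equations (see the references in~\cite{NS23}); we do not need it.
The reduction of a damped and forced problem to a scalar equation is standard
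for smooth systems~\cite{CH82,GBD07}. Finally, our energy balance is a
rearrangement of~\cite[Lemma~1]{GHS12}, which we derive directly, and the
parameter $(1-r)/\e$ also comes from that paper.

We fix the setting in \S\ref{sec:system} and prove the results on periodic
orbits in \S\ref{sec:subharmonic}. These two sections use only calculus and the
smooth dependence of solutions on their data. For completeness,
\S\ref{sec:separatrices} treats the heteroclinic connections. In
\S\ref{sec:block} we obtain orbits of the rocking block that the Melnikov
function does not detect.

\section{System description}\label{sec:system}
\subsection{Equations and hypotheses}
The switching manifold $\Sigma=\{x=0\}$ separates the half-planes
$S^\pm=\{\pm x>0\}$. We consider
\begin{equation}\label{eq:system}
\dot x=\partial_yH_\e,\qquad \dot y=-\partial_xH_\e,\qquad H_\e=H_0+\e H_1,
\end{equation}
where, in $S^\pm$,
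\[
H_0=\frac{y^2}{2}+V^\pm(x),\qquad H_1=H_1^\pm(x,y,t).
\]
Here $V^\pm\in C^\infty(\RR)$, the functions $H_1^\pm\in C^\infty(\RR^3)$ are
$T$-periodic in $t$, and
\[
V^+(0)=V^-(0)=0,\qquad H_1^+(0,y,t)=H_1^-(0,y,t).
\]
Thus $H_\e$ is continuous across $\Sigma$. A trajectory that reaches $\Sigma$ at
$(0,v)$ continues at once from $(0,rv)$. We call this an impact, and $r$ the
coefficient of restitution.

As in~\cite{GHS12}, the system with $(\e,r)=(0,1)$ satisfies the following.
\begin{enumerate}[C.1]
\item It has saddles $z^\pm\in S^\pm$ with the same energy $c_1>0$.
\item It has an invisible fold-fold of centre type at the origin.
\item Two heteroclinic orbits, from $z^-$ to $z^+$ and back, enclose the origin.
\item The rest of the enclosed region consists of periodic orbits around the
origin, one for each energy $c\in(0,c_1)$. Each meets $\Sigma$ twice,
transversally.
\item Their period has positive derivative with respect to $c$.
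\end{enumerate}
Only C.4 and C.5 are used before \S\ref{sec:separatrices}. For
$0<y<\sqrt{2c_1}$, let $\alpha(y)$ be the period of the orbit through $(0,y)$.
Its energy is $y^2/2$, so $\alpha'(y)>0$.

Between impacts, Eq.~\eqref{eq:system} gives
\begin{equation}\label{eq:power}
\frac{d}{dt}H_0=\e\{H_0,H_1\},\qquad
\{H_0,H_1\}:=\partial_xH_0\,\partial_yH_1-\partial_yH_0\,\partial_xH_1.
\end{equation}
An integral along a trajectory always means the sum of the integrals over its
arcs between consecutive impacts.

\subsection{The impact map}\label{sec:impact}
Fix relatively prime positive integers $n,m$, and numbers
$0<a<\by<b<\sqrt{2c_1}$ with
\begin{equation}\label{eq:resonance}
\alpha(\by)=\frac{nT}{m}.
\end{equation}
Take the solution that leaves $(0,y_0)$ at time $t_0$, with $y_0\in[a,b]$. Let
$t_1<\dots<t_{2m}$ be its next impact times, and let $v_i$ be the value of $y$
just before $t_i$. For $(\e,r)=(0,1)$,
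\begin{equation}\label{eq:unperturbed}
t_{2m}=t_0+m\alpha(y_0),\qquad v_i=(-1)^iy_0.
\end{equation}

For $(\e,r)$ near $(0,1)$, the $t_i$ and $v_i$ exist and are smooth functions of
$(y_0,t_0,\e,r)$. Indeed, each arc solves one of two smooth systems defined on
the whole plane. On an unperturbed arc, $x$ vanishes only at the two ends, where
$\dot x=\pm y_0\neq0$. Hence a nearby solution starting on $\Sigma$ first
returns to $\Sigma$ at a nearby simple zero of $x$, which depends smoothly on
the data. We apply this $2m$ times. Adding $T$ to $t_0$ only translates the
solution in time, so by compactness one neighbourhood of $(0,1)$ serves for all
$(y_0,t_0)\in[a,b]\times\RR$. The values $\e<0$ and $r>1$ cause no difficulty,
and we allow them.

The $m$th iterate of the impact map sends $(y_0,t_0)$ to $(rv_{2m},t_{2m})$. The
solution has period $nT$ with exactly $2m$ impacts per period if and only if
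\begin{equation}\label{eq:periodic}
t_{2m}=t_0+nT,\qquad rv_{2m}=y_0.
\end{equation}
It is then called an $(n,m)$-periodic orbit. The first of these equations can be
solved for every $t_0$.

\begin{lem}\label{lem:flight}
For $(\e,r)$ near $(0,1)$ and every $t_0$, there is exactly one
$y_0=u(t_0,\e,r)$ in $[a,b]$ for which $t_{2m}=t_0+nT$. The function $u$ is
smooth and $T$-periodic in $t_0$, and $u(t_0,0,1)=\by$.
\end{lem}
\begin{proof}
For $(\e,r)=(0,1)$, the function $t_{2m}-t_0-nT$ equals $m\alpha(y_0)-nT$. It is
negative at $y_0=a$, positive at $y_0=b$, and has positive $y_0$-derivative on
$[a,b]$. By periodicity in $t_0$ and compactness, these inequalities persist for
nearby $(\e,r)$. So there is exactly one zero. It is smooth because it is
simple, and periodic because it is unique.
\end{proof}

From now on we take $y_0=u(t_0,\e,r)$, and write $\gamma_{t_0}$ for the
corresponding solution on $[t_0,t_0+nT]$. It remains to choose $t_0$ so that
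$rv_{2m}=u$.

\section{Existence of subharmonic orbits}\label{sec:subharmonic}
\subsection{Conservative case, $r=1$: maximizing the action}
The next result contains~\cite[Theorem~1]{GHS12}, which assumes in addition that
the subharmonic Melnikov function has a simple zero.

\begin{thm}\label{thm:existence}
Assume C.1--C.5 and~\eqref{eq:resonance}, and let $r=1$. There is $\e_0>0$ such
that system~\eqref{eq:system} has an $(n,m)$-periodic orbit for every
$0<\e<\e_0$. It leaves $\Sigma$ at some time $t_0^*$ from a point $(0,y_0^*)$
with $y_0^*=\by+O(\e)$.
\end{thm}
\begin{proof}
Fix a small $\e$. The action of $\gamma_{t_0}$,
\[
A(t_0)=\sum_{i=1}^{2m}\int_{t_{i-1}}^{t_i}(y\dot x-H_\e)\,dt,
\]
is smooth and $T$-periodic. On each arc, $x$ and $y$ are smooth functions of
$(t,t_0)$. Let a prime denote the derivative with respect to $t_0$.
By~\eqref{eq:system},
\[
(y\dot x-H_\e)'=y'\dot x+y\dot x'+\dot yx'-\dot xy'=\frac{d}{dt}(yx').
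\]
At an end $t=t_j$ of the arc we have $x=0$ for all $t_0$, and so
$x'+\dot x\,t_j'=0$. Therefore
\[
\left(\int_{t_{i-1}}^{t_i}(y\dot x-H_\e)\,dt\right)'
=\Big[\,yx'+(y\dot x-H_\e)\,t_j'\,\Big]_{j=i-1}^{j=i}
=E_{i-1}t_{i-1}'-E_it_i',
\]
where $E_j$ is the value of $H_\e$ on $\gamma_{t_0}$ at time $t_j$. The two arcs
that meet at an impact give the same $E_j$, because $H_\e$ is continuous and
$r=1$. Hence the sum telescopes. Since $t_{2m}=t_0+nT$, we have
$t_0'=t_{2m}'=1$ and
\begin{equation}\label{eq:action}
A'(t_0)=H_\e(0,u,t_0)-H_\e(0,v_{2m},t_0).
\end{equation}

Let $t_0^*$ be a point where $A$ attains its maximum, so that~\eqref{eq:action}
vanishes there. Both $u$ and $v_{2m}$ equal $\by+O(\e)$, uniformly in $t_0$.
They therefore lie in $[a,b]$, where $\partial_yH_\e(0,y,t)=y+O(\e)>0$. It
follows that $v_{2m}=u$, and~\eqref{eq:periodic} holds.
\end{proof}

\begin{remark}
A minimum of $A$ serves equally well. The action of a periodic orbit over one
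period does not depend on the starting impact, and is unchanged by a time shift
of $T$. So the two orbits are distinct even up to such shifts, unless $A$ is
constant. In that case every $\gamma_{t_0}$ is periodic.
\end{remark}

\subsection{General case, $r\le1$: locating the orbits}
Let $q(t)$ be the unperturbed solution with $q(0)=(0,\by)$. The subharmonic
Melnikov function is
\[
M^{n,m}(t_0)=\int_0^{nT}\{H_0,H_1\}(q(t),t+t_0)\,dt.
\]
We write $r=1-\lambda\e$, so that $\lambda=0$ is the conservative case.

\begin{thm}\label{thm:location}
Assume C.1--C.5 and~\eqref{eq:resonance}. Let $\bar\lambda\ge0$, and let $\bt$
be a simple zero of $M^{n,m}(t_0)-2m\bar\lambda\by^2$. There are $\eta>0$ and
smooth functions
\[
y_0^*(\e,\lambda)=\by+O(\e),\qquad
t_0^*(\e,\lambda)=\bt+O(\e)+O(\lambda-\bar\lambda),
\]
defined for $|\e|,|\lambda-\bar\lambda|<\eta$, with the following property. For
$\e>0$ and $r=1-\lambda\e$, the point $(y_0^*,t_0^*)$ is the initial condition
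of an $(n,m)$-periodic orbit, and it is the only such point in a fixed
neighbourhood of $(\by,\bt)$.
\end{thm}
\begin{proof}
Along $\gamma_{t_0}$, the energy $H_0$ obeys~\eqref{eq:power} on each arc. At
the $i$th impact it drops by $(1-r^2)v_i^2/2=\e\lambda(1+r)v_i^2/2$. Adding
these changes gives the exact identity
\[
\frac{(rv_{2m})^2-u^2}{2}=\e f,\qquad
f(t_0,\e,\lambda):=\int_{\gamma_{t_0}}\{H_0,H_1\}\,dt
-\lambda\,\frac{1+r}{2}\sum_{i=1}^{2m}v_i^2.
\]
Both $u$ and $rv_{2m}$ are positive. So, for $\e\ne0$ and $y_0\in[a,b]$,
Lemma~\ref{lem:flight} shows that~\eqref{eq:periodic} is equivalent to $y_0=u$
and $f=0$.

The function $f$ is smooth, also at $\e=0$, since the arcs and their endpoints
are. For $\e=0$ we have $r=1$, $\gamma_{t_0}(t)=q(t-t_0)$ and $v_i^2=\by^2$, so
that
\[
f(t_0,0,\lambda)=M^{n,m}(t_0)-2m\lambda\by^2.
\]
By the implicit function theorem in one unknown, the simple zero $\bt$ of
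$f(\cdot,0,\bar\lambda)$ continues to a locally unique smooth zero
$t_0^*(\e,\lambda)$. Put $y_0^*=u(t_0^*,\e,1-\lambda\e)$. The estimates follow
from $t_0^*(0,\bar\lambda)=\bt$ and $y_0^*(0,\lambda)=\by$.
\end{proof}

\begin{remark}\label{rem:compare}
Let $\bt$ be a simple zero of $M^{n,m}$, and take $\bar\lambda=0$.
\begin{enumerate}[a)]
\item For $\lambda=0$ we obtain~\cite[Theorem~1]{GHS12} again, now with the
local uniqueness and the estimate $(y_0^*,t_0^*)=(\by,\bt)+O(\e)$ that appear in
its proof.
\item For $\e=\tilde\e\delta$ and $r=1-\tilde r\delta$ we have
$\lambda=\tilde r/\tilde\e$. The orbit exists whenever
$0<\tilde r/\tilde\e<\eta$ and $0<\delta<\eta/\tilde\e$, and
\[
y_0^*=\by+O(\delta),\qquad t_0^*=\bt+O(\delta)+O(\tilde r/\tilde\e).
\]
By continuity at $\lambda=0$, it tends to the orbit in a) as $r\to1^-$ with $\e$
fixed. This is~\cite[Theorem~2]{GHS12}.
\end{enumerate}
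The explicit range of ratios given in the proof of that theorem follows too. Let
$t_M$ be the first critical point of $M^{n,m}$ on the side of $\bt$ where
$M^{n,m}$ is positive. If $0<\bar\lambda<M^{n,m}(t_M)/(2m\by^2)$, then
$M^{n,m}-2m\bar\lambda\by^2$ has a simple zero $\bt+O(\bar\lambda)$ between
$\bt$ and $t_M$, and Theorem~\ref{thm:location} applies at that zero.
\end{remark}

\section{Intersection of the separatrices}\label{sec:separatrices}
The remaining theorem of~\cite{GHS12} is independent of the other two. It
reduces to a scalar equation of the same form, by the classical computation
of~\cite[\S4.5]{GH83}. Put $y_h=\sqrt{2c_1}$, let $q_h$ be the unperturbed
heteroclinic solution with $q_h(0)=(0,y_h)$, and define
\[
M(t_0)=\int_{-\infty}^{\infty}\{H_0,H_1\}(q_h(t),t+t_0)\,dt.
\]

We apply the stable manifold theorem to each of the two smooth systems, in the
following form~\cite[\S4.5]{GH83}. For small $\e$, the saddles $z^\pm$ continue
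to hyperbolic $T$-periodic orbits $\Lambda_\e^\pm$. There is a smooth function
$y^s(t_0,\e)$, equal to $y_h$ at $\e=0$, such that the solution $z^s$ of the $+$
system through $(0,y^s)$ at time $t_0$ lies in $W^s(\Lambda_\e^+)$ and equals
$q_h(t-t_0)+O(\e)$ uniformly for $t\ge t_0$. The same holds for the $-$ system,
with $y^u$, $z^u$, $W^u(\Lambda_\e^-)$ and $t\le t_0$.

Since $q_h$ meets $\Sigma$ only once, and transversally, $z^s$ stays in $S^+$
for $t>t_0$ and $z^u$ stays in $S^-$ for $t<t_0$. Together they form a
heteroclinic orbit exactly when $ry^u=y^s$.

\begin{thm}\label{thm:heteroclinic}
Assume C.1--C.5. Let $\bar\lambda\ge0$, and let $\bt$ be a simple zero of
$M(t_0)-2c_1\bar\lambda$. For small $\e>0$, $\lambda$ near $\bar\lambda$ and
$r=1-\lambda\e$, the function $ry^u-y^s$ has a simple zero
$t_0^*=\bt+O(\e)+O(\lambda-\bar\lambda)$. It gives a transversal heteroclinic
orbit from $\Lambda_\e^-$ to $\Lambda_\e^+$, which meets $\Sigma$ within $O(\e)$
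of $(0,y_h)$.
\end{thm}
\begin{proof}
The derivatives $w^{s,u}=\partial_\e z^{s,u}|_{\e=0}$ are bounded on their
half-lines. Differentiating~\eqref{eq:power} at $\e=0$ gives
\[
\frac{d}{dt}\Big(\nabla H_0(q_h(t-t_0))\cdot w^{s,u}\Big)
=\{H_0,H_1\}(q_h(t-t_0),t).
\]
As $\nabla H_0(q_h(t))$ decays exponentially when $|t|\to\infty$, integration
over the two half-lines yields $y_h\,\partial_\e(y^u-y^s)|_{\e=0}=M(t_0)$. Hence
$y_h(ry^u-y^s)=\e g(t_0,\e,\lambda)$, where $g$ is smooth and
$g(t_0,0,\lambda)=M(t_0)-2c_1\lambda$. The simple zero $\bt$ continues to a
simple zero $t_0^*$ of $g$, as before. The graphs of $ry^u$ and $y^s$ are the
traces of the two invariant manifolds on $\Sigma\times\RR$ just after the
impact. They cross transversally at $t_0^*$, and the flow is transverse to
$\Sigma\times\RR$ there, so the manifolds meet transversally.
\end{proof}

The choices of $\lambda$ made in Remark~\ref{rem:compare} give the two parts
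of~\cite[Theorem~3]{GHS12}.

\section{Example: the rocking block}\label{sec:block}
The slender rocking block studied in~\cite[\S5]{GHS12} has
\[
H_0=\frac{y^2}{2}-\frac{x^2}{2}+|x|,\qquad H_1=x\cos\omega t,\qquad
T=\frac{2\pi}{\omega}.
\]
For $0<y_0<1$, the unperturbed arc from $(0,y_0)$ is $x=1-\cosh t+y_0\sinh t$.
It returns to $\Sigma$ when $\tanh(t/2)=y_0$. By symmetry
$\alpha(y_0)=4\operatorname{artanh}y_0$, which takes every positive value.

Let $r=1$. By Theorem~\ref{thm:existence}, for all relatively prime $n,m$ and
all $0<\e<\e_0(n,m)$, the block has an $(n,m)$-periodic orbit with
\[
y_0^*=\tanh\frac{nT}{4m}+O(\e).
\]
This includes the case $m>1$, which was left undecided in~\cite{GHS12} because
$M^{n,m}$ then vanishes identically.

\end{document}
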